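\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the inviscid homogenization limits for the Navier--Stokes equations in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

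\begin{abstract}
We consider a fluid of viscosity $\eps^\gamma$ that flows past an $\eps$-periodic array of particles of size $\eps^\alpha$ in $\R^3$. We give a short proof of H\"ofer's quantitative derivation of the Euler--Brinkman equations in the critical regime. The same energy estimate yields the Euler equations in the subcritical regime and Darcy's law in the supercritical regime. The simplification comes from the corrector: we localize the Stokes flow around one particle by subtracting averages over cubes. This preserves incompressibility and makes the friction force explicit. No auxiliary boundary value problem, pressure corrector or Bogovskii operator is needed.
\end{abstract}

\section{Introduction}

Many small obstacles in a viscous fluid act together as a friction force. For fixed viscosity this effect is classical and leads to the laws of Brinkman and Darcy \cite{All}. H\"ofer \cite{H} showed that it persists when the viscosity vanishes in the homogenization limit, as long as the Reynolds number of a single particle is small. At the critical scaling, the limit is the Euler system with a linear friction term.

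Most of the work in \cite{H} goes into constructing a corrector and estimating the errors it creates. Here we use a different corrector, whose properties follow from Taylor's formula and Sobolev's inequality. From fluid mechanics we quote only the classical description of the Stokes flow around one body. No result of \cite{H} is used.

\subsection{Setting and outline of the main results}

Fix a compact set $\cT\subset B_{1/4}(0)$ with smooth boundary, with $0$ in its interior and with $B_1(0)\setminus\cT$ connected. For $0<\eps<1$ and $\alpha>1$ put
\[
a=\eps^\alpha,\qquad x_i=\eps i,\qquad \cT_i=x_i+a\cT,\qquad \Omega_\eps=\R^3\setminus\bigcup_{i\in\Z^3}\cT_i .
\]
To treat all regimes at once, we introduce coefficients $\kappa,\nu>0$ and consider
\begin{equation}\label{NS}
\begin{aligned}
\kappa(\partial_tu_\eps+u_\eps\cdot\nabla u_\eps)-\nu\Delta u_\eps+\nabla p_\eps&=f_\eps,\quad \dv u_\eps=0 &&\text{in }(0,T)\times\Omega_\eps,\\
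u_\eps&=0&&\text{on }(0,T)\times\partial\Omega_\eps,
\end{aligned}
\end{equation}
with $u_\eps(0)=u_0^\eps\in L^2_\sigma(\Omega_\eps)$ and $f_\eps\in L^2((0,T)\times\Omega_\eps)$. The subscript $\sigma$ marks spaces of solenoidal fields, and functions on $\Omega_\eps$ are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^3)$. The $L^2$ norms over $\Omega_\eps$ and $(0,T)\times\Omega_\eps$ are $\|\cdot\|_{\Omega_\eps}$ and $\|\cdot\|_{\Omega_\eps^T}$.

Let $V_\eps$ be the space of fields in $H^1_\sigma(\R^3)$ that vanish on all particles. A \emph{Leray solution} is a field $u_\eps\in L^2(0,T;V_\eps)$, weakly continuous in time with values in $L^2$, such that for all $t\le T$ and all $\phi\in C^1([0,T];V_\eps)$
\begin{align}
\kappa(u_\eps,\phi)\big|_0^t&=\int_0^t\kappa(u_\eps,\partial_t\phi)-\kappa(u_\eps\cdot\nabla u_\eps,\phi)-\nu(\nabla u_\eps,\nabla\phi)+(f_\eps,\phi)\dd s,\label{weak}\\
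\frac\kappa2\|u_\eps\|^2\Big|_0^t&\le\int_0^t(f_\eps,u_\eps)-\nu\|\nabla u_\eps\|^2\dd s.\label{energy}
\end{align}

The friction is determined by the solutions $(w_k,q_k)\in\dot H^1\times L^2$, $k=1,2,3$, of
\begin{equation}\label{Stokes}
-\Delta w_k+\nabla q_k=0,\quad\dv w_k=0\quad\text{in }\R^3\setminus\cT,\qquad w_k=e_k\quad\text{on }\cT,
\end{equation}
through the symmetric positive definite resistance matrix $\cR_{jk}=(\nabla w_j,\nabla w_k)$. Set
\[
\rho=\frac a{\eps^3},\qquad\lambda=\nu\rho,\qquad\Rey=\frac{\kappa a}{\nu}.
\]
Then $\lambda\cR u$ is the expected drag per unit volume and $\Rey$ is the particle Reynolds number. The regimes of \cite{H} are as follows, the last one after the rescaling of time and velocity made there.
\[
\begin{array}{l|llll}
&\kappa&\nu&\lambda&\Rey\\ \hline
\text{critical }(\alpha+\gamma=3)&1&\eps^{3-\alpha}&1&\eps^{2\alpha-3}\\
\text{subcritical }(\alpha+\gamma>3)&1&\mu_0\eps^\gamma&\mu_0\eps^{\alpha+\gamma-3}&\eps^{\alpha-\gamma}/\mu_0\\
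\text{supercritical }(\alpha+\gamma<3)&\eps^{6-2\alpha-2\gamma}&\eps^{3-\alpha}&1&\eps^{3-2\gamma}
\end{array}
\]
The corresponding limit systems on $(0,T)\times\R^3$, each with $\dv u=0$, are
\begin{align}
\partial_tu+u\cdot\nabla u+\cR u+\nabla p&=f&&\text{(Euler--Brinkman)},\label{EB}\\
\partial_tu+u\cdot\nabla u+\nabla p&=f&&\text{(Euler)},\label{Eu}\\
\cR u+\nabla p&=f&&\text{(Darcy)}.\label{Da}
\end{align}

\subsection{Statement of the main results}

In each theorem, $u_\eps$ is any Leray solution of \eqref{NS} with the coefficients of the regime in question. In the first three, we assume $u\in C^1([0,T];H^3_\sigma(\R^3))$ and
\[
\|u\|_{C^1([0,T];H^3)}+\|f\|_{L^2((0,T)\times\R^3)}\le N ,
\]
and we abbreviate the error in the data by
\[
\mathcal D_\eps=\kappa\|u_0^\eps-u(0)\|_{\Omega_\eps}^2+\|f_\eps-f\|_{\Omega_\eps^T}^2 .
\]

\begin{thm}[Critical regime]\label{th:crit}
Let $3/2<\alpha<3$ and let $u$ solve \eqref{EB}. There is $C=C(\cT,T,N)$ such that for all $0<\eps<1$ and $t\le T$
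\[
\|(u_\eps-u)(t)\|_{\Omega_\eps}^2\le C\big(\mathcal D_\eps+\eps^{2\alpha-3}+\eps^{6-2\alpha}\big).
\]
\end{thm}

\begin{thm}[Subcritical regime]\label{th:sub}
Let $\mu_0>0$, $\alpha>3/2$, $\gamma>0$ and $3-\alpha<\gamma\le\alpha$, and let $u$ solve \eqref{Eu}. There are $M=M(\cT,N)$ and $C=C(\cT,T,N,\alpha,\gamma,\mu_0)$ such that, if $\gamma<\alpha$ or $\mu_0\ge M$, then for all $0<\eps<1$ and $t\le T$
\[
\|(u_\eps-u)(t)\|_{\Omega_\eps}^2\le C\big(\mathcal D_\eps+\eps^{2\alpha+2\gamma-6}+\eps^{2\alpha-3}+\eps^{2\gamma}\big).
\]
\end{thm}

\begin{thm}[Supercritical regime, with rate]\label{th:super}
Let $1<\alpha<3$ and $0<\gamma<\min\{3/2,3-\alpha\}$, and let $u$ solve \eqref{Da}. There is $C=C(\cT,T,N)$ such that for all $0<\eps<1$
\[
\|u_\eps-u\|_{\Omega_\eps^T}^2\le C\big(\mathcal D_\eps+\eps^{3-2\gamma}+\eps^{2\alpha-2}+\eps^2+\eps^{6-2\alpha}+\eps^{12-4\alpha-4\gamma}\big).
\]
\end{thm}

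\begin{rem}\label{rem}
We compare with the arXiv version of \cite{H}.
\begin{itemize}
\item Theorems \ref{th:crit} and \ref{th:sub} contain \cite[Theorems 1.1 and 1.2]{H}. The ranges and rates are the same, and less regularity is assumed.
\item The energy estimate \cite[Proposition 3.1(i)]{H} contains a term $\eta_\eps^{-1}\eps^\alpha\ge\eps^{\alpha-1}$. For $2<\alpha<7/3$ this exceeds the rate stated in \cite[Theorem 1.1]{H}. Our proof gives the stated rate in this range as well.
\item The rate in \cite[Theorem 1.3]{H} is $\eps^{(6-4\gamma)/3}+\eps^{\alpha-1}+\eps^{9-3\alpha}+\eps^{12-4\alpha-4\gamma}$. It follows from Theorem \ref{th:super} unless
\begin{equation}\label{bad}
6-2\alpha<\min\{(6-4\gamma)/3,\ \alpha-1,\ 12-4\alpha-4\gamma\},
\end{equation}
which happens for instance at $(\alpha,\gamma)=(5/2,1/8)$. Under \eqref{bad} that rate is false: Remark \ref{rem:sharp} gives data for which the squared error is exactly of order $\eps^{6-2\alpha}$.
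\end{itemize}
\end{rem}

We also recover \cite[Theorem 1.5]{H}.

\begin{thm}[Supercritical regime, weak convergence]\label{th:weak}
Let $\alpha,\gamma$ be as in Theorem \ref{th:super}. Suppose that $\eps^{3-\alpha-\gamma}\|u_0^\eps\|$ is bounded and that $f_\eps\rightharpoonup f$ in $L^2((0,T)\times\R^3)$. Then $u_\eps$ converges weakly in $L^2((0,T)\times\R^3)$ to the unique solution of \eqref{Da} in that space.
\end{thm}

\subsection{Previous results}

Correctors built from a single-particle problem go back to Cioranescu and Murat \cite{CM} and, for the Stokes equations, to Allaire \cite{All}. For fixed viscosity, Jing, Lu and Prange \cite{JLP} give a unified quantitative theory based on periodic cell problems and layer potentials. The inviscid limit was treated by energy methods in \cite{ILL} for one small obstacle and in \cite{LM} for a subcritical array in the plane.

The closest works are \cite{H} and its extensions by H\"ofer and H\"ubner-Rosenau to random configurations \cite{HH1} and measure-valued limits \cite{HH2}. All three use the same construction, and we know of no other proof of the Euler--Brinkman limit. The flow \eqref{Stokes} is joined to a constant by solving a Stokes problem in an annulus, and the result is multiplied by $u$. The divergence is then repaired with Bogovskii operators that are uniformly bounded on the punctured balls. The drag is identified from an asymptotic expansion of the stress on spheres and $H^{-1}$ estimates for the resulting surface measures. The convective and pressure terms require a Hardy-type inequality.

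\subsection{Elements of the proof}

We keep two ideas from \cite{H}. The first is to estimate the relative energy between $u_\eps$ and a corrected field $u-Wu\in V_\eps$. The second is to localize the corrector at a length $\eta$ between $a$ and $\eps$.

What changes is the way of localizing. Let $A$ denote averaging over cubes of side $\eta$, and let $w$ be the matrix with columns $w_k$. Our building block is
\[
h=(1-A)^2\,w(\cdot/a),\qquad\text{and}\qquad Wu\approx\sum_ih(\cdot-x_i)\,u(x_i).
\]
We take the square because it makes $h$ decay like $|x|^{-5}$, which is summable over the lattice. Since $A$ commutes with derivatives, the sum is solenoidal. Since $A$ is self-adjoint, we can move $(1-A)^2$ onto the test function and use \eqref{Stokes} as it stands. The drag then appears as a Riemann sum of cube averages. For $\eta=\eps$ the cubes tile space, which is why the term $\eps^{\alpha-1}$ of Remark \ref{rem} does not occur. A small mismatch remains on each particle, and an explicit formula removes it.

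Splitting a Stokeslet into a short-range and a smooth part is the idea of Ewald summation, used for Stokes flow by Hasimoto \cite{Has}. Sums of single-particle flows with coefficients frozen at the particles appear in \cite{DGR,HJ}. Truncation of a vector potential near an obstacle is used in \cite{ILL}, and cube and ball averages are compared by Sobolev's inequality in \cite{H}. We have not seen the averaged profile $h$ used as a corrector before.

\subsection{Some possible generalizations and open problems}

The argument uses no power-law relation between the parameters: Proposition \ref{prop} holds for all $\kappa,\nu>0$ and $a\le\eps$ with $\Rey$ small. It gives no information when $\Rey$ is large. We also do not know whether the term $\eps^{2\alpha-3}$ in Theorem \ref{th:crit} is optimal.

\subsection{Outline of the rest of the paper}

Section \ref{sec:corr} constructs $W$. Section \ref{sec:crit} contains the energy estimate and the proofs of Theorems \ref{th:crit} and \ref{th:sub}. The supercritical regime is treated in Section \ref{sec:super}.

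\section{Corrector estimates}\label{sec:corr}

In this section, constants implied by $\lesssim$ depend only on $\cT$. We use the following classical facts about \eqref{Stokes}; see \cite[Chapter V, in particular Theorem V.3.2]{Gal}. The pair $(w_k,q_k)$ is smooth up to $\partial\cT$ from the outside, so $w\in W^{1,\infty}(\R^3)$, and
\begin{equation}\label{decay}
|\nabla^lw(y)|\lesssim|y|^{-1-l}\qquad\text{for }|y|\ge1,\quad 0\le l\le5 .
\end{equation}
Let $\tau$ be the bounded matrix field on $\partial\cT$ with columns $\partial_nw_k-q_kn$, where $n$ points into $\cT$. For $\xi\in\R^3$ and solenoidal $\psi\in\dot H^1(\R^3)$, Green's formula gives the first identity in
\begin{equation}\label{Green}
(\nabla(w\xi),\nabla\psi)=\int_{\partial\cT}\psi\cdot\tau\xi\dd S,\qquad\qquad\int_{\partial\cT}\tau\dd S=\cR .
\end{equation}
The second follows by taking $\psi=w_j$.

Fix $\eta$ with $a\le\eta\le\eps$. With $Q=(-\frac12,\frac12)^3$, define
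\[
Q_i=x_i+\eps Q,\qquad Ag(x)=\int_Qg(x+\eta z)\dd z,\qquad w^a=w(\cdot/a),\qquad h=(1-A)^2w^a .
\]
The matrix field $h$ is Lipschitz and has solenoidal columns. We measure it against the weight
\[
\omega(x)=\min\Big\{1,\frac a{|x|},\frac{a\eta}{|x|^2}\Big\},\qquad\text{for which}\qquad\|\omega\|_{L^2}\lesssim a\sqrt\eta,\quad\|\omega\|_{L^3}\lesssim\sqrt{a\eta}.
\]
For the $L^2$ bound, split the integral at $|x|=\eta$. For the $L^3$ bound, drop the middle entry of the minimum and rescale.

\begin{lem}\label{lem:h}
We have $|h|\lesssim\omega$ and, for $l=0,1$,
\begin{equation}\label{h}
|\nabla^l(h-w^a)|\lesssim a\eta^{-1-l},\qquad|\nabla^lh(x)|\lesssim a\eta^4|x|^{-5-l}.
\end{equation}
\end{lem}

\begin{proof}
For $l=0,1$ we have $|\nabla^lw^a(x)|\lesssim a|x|^{-1-l}$ almost everywhere. The average of $|x|^{-1-l}$ over any cube of side $\eta$ is $\lesssim\eta^{-1-l}$. As $h-w^a=-(2-A)Aw^a$, this proves the first bound in \eqref{h}. It also proves the second for $|x|\le3\eta$.

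By symmetry of the cube, $1-A$ maps cubic polynomials to affine functions and affine functions to zero. Thus $(1-A)^2$ annihilates cubic polynomials. It is also the convolution with a measure of total variation at most $4$ supported in $B_{2\eta}(0)$. For $|x|\ge3\eta$, Taylor's formula and \eqref{decay} therefore give
\[
|\nabla^lh(x)|\lesssim\eta^4\sup_{B_{2\eta}(x)}|\nabla^{l+4}w^a|\lesssim a\eta^4|x|^{-5-l}.
\]
Finally, $|h|\lesssim\omega$ follows from the first bound in \eqref{h} for $|x|\le\eta$ and from the second for $|x|\ge\eta$.
\end{proof}

Write $\langle v\rangle_E$ for the mean of $v$ over $E$. The last inequality of the next lemma is due to Allaire \cite{All}.

\begin{lem}\label{lem:S}
For $v\in H^1(Q_i)$ and $E\subset Q_i$ of positive measure,
\begin{equation}\label{means}
|\langle v\rangle_E-\langle v\rangle_{Q_i}|\lesssim|E|^{-1/6}\|\nabla v\|_{L^2(Q_i)} .
\end{equation}
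For $v\in V_\eps$,
\begin{equation}\label{Poinc}
\|\omega(\cdot-x_i)v\|_{L^2(Q_i)}\lesssim\sqrt{a\eta}\,\|\nabla v\|_{L^2(Q_i)},\qquad\qquad\|v\|\lesssim\rho^{-1/2}\|\nabla v\| .
\end{equation}
\end{lem}

\begin{proof}
The scale-invariant Sobolev inequality $\|v-\langle v\rangle_{Q_i}\|_{L^6(Q_i)}\lesssim\|\nabla v\|_{L^2(Q_i)}$ and H\"older's inequality give \eqref{means}. For $v\in V_\eps$, the choice $E=\cT_i$ shows $|\langle v\rangle_{Q_i}|\lesssim a^{-1/2}\|\nabla v\|_{L^2(Q_i)}$. Splitting $v$ into its mean and the rest, we get for every weight $g$
\[
\|gv\|_{L^2(Q_i)}\lesssim\big(\|g\|_{L^3(Q_i)}+a^{-1/2}\|g\|_{L^2(Q_i)}\big)\|\nabla v\|_{L^2(Q_i)} .
\]
Take $g=\omega(\cdot-x_i)$, and then $g=1$, noting that $\eps\le\rho^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:W}
There is a bounded linear map $W\colon H^3_\sigma(\R^3)\to H^1_\sigma(\R^3)$ such that $\varphi-W\varphi\in V_\eps$ for all $\varphi$. If $\|\varphi\|_{H^3}\le1$ and $v\in V_\eps$, then
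\begin{gather}
\|W\varphi\|_{L^\infty}\lesssim1,\qquad\|W\varphi\|\lesssim\sqrt{\rho a\eta}\le\frac a\eps,\qquad\big\||W\varphi|\,v\big\|\lesssim\sqrt{a\eta}\,\|\nabla v\|,\label{size}\\
\big|(\nabla W\varphi,\nabla v)+\rho(\cR\varphi,v)\big|\lesssim\rho\eps\|v\|+\sqrt\rho\,\delta\|\nabla v\|,\label{drag}
\end{gather}
where $\delta=\sqrt{a/\eta}$ if $\eta<\eps$, and $\delta=a/\eta$ if $\eta=\eps$.
\end{lem}

\begin{proof}
\emph{Step 1: Superposition.} Let $\|\varphi\|_{H^3}\le1$ and set
\[
\Phi=\sum_jh(\cdot-x_j)\varphi(x_j),\qquad m_i=\sum_j(1+|i-j|)^{-5}\|\varphi\|_{W^{1,\infty}(Q_j)} .
\]
We have $\|\varphi\|_{W^{1,\infty}(Q_j)}\lesssim\|\varphi\|_{H^3(B_1(x_j))}$, and each point lies in $O(\eps^{-3})$ of these balls. Young's inequality for sequences thus gives
\begin{equation}\label{m}
\sup_im_i^2+\eps^3\sum_im_i^2\lesssim1 .
\end{equation}
For $x\in Q_i$ and $j\ne i$ we have $|x-x_j|\gtrsim\eps|i-j|$. Hence, by \eqref{h} and $\eta\le\eps$,
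\begin{equation}\label{tail}
\sum_{j\ne i}\big(|h|+\eta|\nabla h|\big)(x-x_j)\,|\varphi(x_j)|\lesssim\frac{a\eta}{\eps^2}\,m_i\le\omega(x-x_i)\,m_i .
\end{equation}
Since $h$ is Lipschitz, \eqref{m} and \eqref{tail} show that the series $\Phi$ converges in $H^1_\sigma(\R^3)$, with a bound depending only on $\cT$, $\eps$, $a$ and $\eta$. They also show that $|\Phi|\lesssim m_i\,\omega(\cdot-x_i)$ in $Q_i$.

\medskip\noindent
\emph{Step 2: Boundary values and proof of \eqref{size}.} On $\cT_i$ we have $w^a(\cdot-x_i)=\Id$. So $\varphi-\Phi$ agrees there with the solenoidal $C^1$ field
\[
r_i=\varphi-\varphi(x_i)-(h-w^a)(\cdot-x_i)\varphi(x_i)-\sum_{j\ne i}h(\cdot-x_j)\varphi(x_j),
\]
which we consider on $B_{a/2}(x_i)\subset Q_i$. By \eqref{h} and \eqref{tail}, $|r_i|+a|\nabla r_i|\lesssim(a/\eta)m_i$ on this ball. Poincar\'e's formula
\[
\Psi_i(x_i+z)=\int_0^1s\,r_i(x_i+sz)\times z\dd s
\]
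gives $\curl\Psi_i=r_i$, because the curl of the integrand is $\partial_s\big(s^2r_i(x_i+sz)\big)$. Fix $\chi\in C_c^\infty(B_{1/2}(0))$ equal to $1$ on $B_{1/4}(0)$, let $\chi_i=\chi((\cdot-x_i)/a)$, and define
\[
b_i=\curl(\chi_i\Psi_i)=\chi_ir_i+\nabla\chi_i\times\Psi_i,\qquad W\varphi=\Phi+\sum_ib_i .
\]
Then $W\varphi$ is solenoidal, linear in $\varphi$, and equal to $\varphi$ on every particle. Moreover $|b_i|+a|\nabla b_i|\lesssim(a/\eta)m_i$. As $\omega(\cdot-x_i)=1$ on the support of $b_i$, we obtain
\[
|W\varphi|\lesssim m_i\,\omega(\cdot-x_i)\quad\text{in }Q_i .
\]
With \eqref{m}, the $L^2$ bound on $\omega$ and \eqref{Poinc}, this proves \eqref{size}. We also have
\[
\Big\|\nabla\sum_ib_i\Big\|^2\lesssim\frac{a^3}{\eta^2}\sum_im_i^2\lesssim\rho\,\frac{a^2}{\eta^2}\le\rho\delta^2 .
\]
So $W$ is bounded, and it remains to prove \eqref{drag} with $\Phi$ in place of $W\varphi$.

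\medskip\noindent
\emph{Step 3: Proof of \eqref{drag}.} Move $(1-A)^2$ onto $v$ and apply \eqref{Green} after rescaling. This gives
\[
\big(\nabla(h(\cdot-x_i)\xi),\nabla v\big)=a\int_{\partial\cT}\big((1-A)^2v\big)(x_i+ay)\cdot\tau(y)\xi\dd S(y).
\]
Now $(1-A)^2v=v-A(2-A)v$, and $v$ vanishes on $\partial\cT_i$. With $v_y=(2-A)v(\cdot+ay)$ and $\psi_y=\tau(y)\varphi$, summing over $i$ yields
\[
-(\nabla\Phi,\nabla v)=\rho\int_{\partial\cT}\eps^3\sum_i\langle v_y\rangle_{x_i+\eta Q}\cdot\psi_y(x_i)\dd S(y).
\]
On the other hand, $(\cR\varphi,v)=\int_{\partial\cT}(v,\psi_y)\dd S(y)$ by \eqref{Green}. For fixed $y$, the difference of the two integrands is $I_1+I_2+I_3$, where
\begin{gather*}
I_1=\eps^3\sum_i\big(\langle v_y\rangle_{x_i+\eta Q}-\langle v_y\rangle_{Q_i}\big)\cdot\psi_y(x_i),\qquad I_2=\sum_i\int_{Q_i}v_y\cdot\big(\psi_y(x_i)-\psi_y\big)\dd x,\\
I_3=(v_y-v,\psi_y)=\big(v,(2-A)\psi_y(\cdot-ay)-\psi_y\big).
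\end{gather*}
Note that $\|v_y\|\le3\|v\|$ and $\|\nabla v_y\|\le3\|\nabla v\|$. If $\eta=\eps$, then $I_1=0$. Otherwise \eqref{means} and \eqref{m} give
\[
|I_1|\lesssim\eps^3\eta^{-1/2}\sum_im_i\|\nabla v_y\|_{L^2(Q_i)}\lesssim\eps^{3/2}\eta^{-1/2}\|\nabla v\|=\rho^{-1/2}\delta\|\nabla v\| .
\]
Next, $|\psi_y(x_i)-\psi_y|\lesssim\eps m_i$ in $Q_i$, so $|I_2|\lesssim\eps\|v\|$ by \eqref{m}. Finally, $\|\psi_y(\cdot+z)-\psi_y\|\le|z|\,\|\nabla\psi_y\|$ implies $|I_3|\lesssim(a+\eta)\|v\|\lesssim\eps\|v\|$. Integrating over $y$ and multiplying by $\rho$ proves \eqref{drag}.
\end{proof}

\section{Proof of the main results}

Whenever $\Rey\le1$, we take $W$ from Lemma \ref{lem:W} with
\[
\eta=\min\{\eps,\nu/\kappa\}.
\]
This is admissible because $\nu/\kappa=a/\Rey\ge a$. The choice gives
\begin{equation}\label{eta}
\kappa\sqrt{a\eta}\le\nu\sqrt{\Rey},\qquad\delta^2\le\Rey+a^2/\eps^2 .
\end{equation}

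\subsection{Proof of Theorems \ref{th:crit} and \ref{th:sub}}\label{sec:crit}

All three quantitative results follow from one estimate, in which $u$ need not solve any equation.

\begin{prop}\label{prop}
Let $u$ be solenoidal with $\|u\|_{C^1([0,T];H^3)}\le N$, let $\nabla p\in L^2((0,T)\times\R^3)$, and set
\[
F=f_\eps-\kappa(\partial_tu+u\cdot\nabla u)+\nu\Delta u-\lambda\cR u-\nabla p .
\]
There are $c\in(0,1]$ and $C>0$, depending only on $\cT$ and $N$, such that for $\Rey\le c$ the field $v=u_\eps-u+Wu$ satisfies, for all $t\le T$,
\begin{multline}\label{main}
\kappa\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2\dd s\le\kappa\|v(0)\|^2\\
+C\int_0^t\kappa\|v\|^2+\Big(\|F\|_{\Omega_\eps}+\lambda\eps+\kappa\frac a\eps\Big)\|v\|+\lambda\Big(\Rey+\frac{a^2}{\eps^2}\Big)\dd s .
\end{multline}
\end{prop}

In the deductions below, implied constants may depend on the same quantities as $C$ in the theorem being proved.

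\begin{proof}[Proof of Theorems \ref{th:crit} and \ref{th:sub}]
Here $\kappa=1$, $\lambda\lesssim1$ and $\lambda\Rey=\eps^{2\alpha-3}\ge a^2/\eps^2$. Suppose first that $\Rey\le c$. Gronwall's lemma in \eqref{main} and the bound $\|Wu\|\lesssim a/\eps$ give
\[
\|(u_\eps-u)(t)\|_{\Omega_\eps}^2\lesssim\|u_0^\eps-u(0)\|_{\Omega_\eps}^2+\|F\|_{\Omega_\eps^T}^2+\lambda^2\eps^2+\eps^{2\alpha-3}.
\]
In the critical regime, $F=f_\eps-f+\eps^{3-\alpha}\Delta u$. Also $\eps^2\le\eps^{2\alpha-3}+\eps^{6-2\alpha}$, since the two exponents on the right add up to $3$. In the subcritical regime, $F=f_\eps-f+\nu\Delta u-\lambda\cR u$, which contributes $\nu^2+\lambda^2\lesssim\eps^{2\gamma}+\eps^{2\alpha+2\gamma-6}$. This gives both estimates.

Now let $\Rey>c$. With $M=1/c$, this cannot happen in Theorem \ref{th:sub} if $\gamma=\alpha$. In all other cases it bounds the asserted rate from below by a positive constant. The claim then follows from \eqref{energy}, which gives $\|(u_\eps-u)(t)\|_{\Omega_\eps}^2\lesssim\mathcal D_\eps+1$.
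\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $U=u-Wu\in C^1([0,T];V_\eps)$, so that $v=u_\eps-U$. Subtract \eqref{weak} with $\phi=U$ from \eqref{energy}, and add $\frac\kappa2\|U\|^2\big|_0^t=\kappa\int_0^t(\partial_tU,U)\dd s$. Using $(u_\eps\cdot\nabla u_\eps,U)=-(u_\eps\cdot\nabla U,v)$, we find
\[
\frac\kappa2\|v\|^2\Big|_0^t+\nu\int_0^t\|\nabla v\|^2\dd s\le\int_0^t\big(f_\eps-\kappa\partial_tU-\kappa u_\eps\cdot\nabla U,v\big)-\nu(\nabla U,\nabla v)\dd s .
\]
Insert $U=u-Wu$ and $u_\eps=U+v$. Since $(\nabla p,v)=0$ and $(u_\eps\cdot\nabla Wu,v)=-(u_\eps\cdot\nabla v,Wu)$, the integrand on the right equals $(F,v)+J_1+J_2+J_3$, where
\begin{align*}
J_1&=\kappa\big(W\partial_tu-(v-Wu)\cdot\nabla u,\,v\big),\\
J_2&=-\kappa\big((U+v)\cdot\nabla v,\,Wu\big),\\
J_3&=\nu\big[(\nabla Wu,\nabla v)+\rho(\cR u,v)\big].
\end{align*}
Both $U$ and $\nabla u$ are bounded in $L^\infty$ in terms of $\cT$ and $N$. Hence \eqref{size}, \eqref{drag} and \eqref{eta} give
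\begin{align*}
|J_1|&\le C\kappa\big(\|v\|+a/\eps\big)\|v\|,\\
|J_2|&\le C\kappa\sqrt{a\eta}\,\big(\sqrt\rho+\|\nabla v\|\big)\|\nabla v\|\le C\nu\sqrt{\Rey}\,\big(\sqrt\rho+\|\nabla v\|\big)\|\nabla v\|,\\
|J_3|&\le C\lambda\eps\|v\|+C\nu\sqrt\rho\,\delta\|\nabla v\| .
\end{align*}
By Young's inequality and $\nu\rho=\lambda$, the terms containing $\nabla v$ add up to at most
\[
\big(\tfrac14+C\sqrt{\Rey}\big)\nu\|\nabla v\|^2+C\lambda(\Rey+\delta^2).
\]
Choose $c$ with $C\sqrt c\le\frac14$ and use \eqref{eta} once more to obtain \eqref{main}.
\end{proof}

\subsection{Proof of Theorems \ref{th:super} and \ref{th:weak}}\label{sec:super}

Now $\lambda=1$, so \eqref{Poinc} reads $\|v\|^2\lesssim\nu\|\nabla v\|^2$ on $V_\eps$. Together with \eqref{energy}, this gives
\begin{equation}\label{apriori}
\|u_\eps\|_{\Omega_\eps^T}^2+\nu\|\nabla u_\eps\|_{\Omega_\eps^T}^2\lesssim\kappa\|u_0^\eps\|^2+\|f_\eps\|_{\Omega_\eps^T}^2 .
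\end{equation}

\begin{proof}[Proof of Theorem \ref{th:super}]
If $\Rey$ and $\kappa$ are small in terms of $\cT$ and $N$, the dissipation in \eqref{main} absorbs the terms containing $\|v\|$. For any $u$ and $F$ as in Proposition \ref{prop}, we get
\begin{equation}\label{Darcyest}
\|u_\eps-u\|_{\Omega_\eps^T}^2\lesssim\kappa\|u_0^\eps-u(0)\|_{\Omega_\eps}^2+\|F\|_{\Omega_\eps^T}^2+\eps^2+\Rey+a^2/\eps^2 .
\end{equation}
If $u$ solves \eqref{Da}, then $F=f_\eps-f+\nu\Delta u-\kappa(\partial_tu+u\cdot\nabla u)$. This contributes $\nu^2+\kappa^2$ and proves the estimate. If $\Rey$ or $\kappa$ is not small, the asserted rate is bounded below and \eqref{apriori} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
The right-hand side of \eqref{apriori} is bounded, so $u_\eps$ has weak limit points, and they are solenoidal. Let $\varphi\in C_c^\infty((0,T)\times\R^3)$ be solenoidal, and take $\phi=\varphi-W\varphi$ in \eqref{weak}. By \eqref{size} and \eqref{eta},
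\[
\kappa|(u_\eps\cdot\nabla u_\eps,\phi)|\le\kappa|(u_\eps\cdot\nabla\varphi,u_\eps)|+\kappa\big\||W\varphi|u_\eps\big\|\,\|\nabla u_\eps\|\le C_\varphi\big(\kappa\|u_\eps\|^2+\sqrt{\Rey}\,\nu\|\nabla u_\eps\|^2\big).
\]
For the linear terms we use \eqref{size} and \eqref{drag}. With \eqref{apriori}, we arrive at
\[
\int_0^T(\cR u_\eps-f_\eps,\varphi)\dd t=O\big(\kappa+\sqrt{\Rey}+\sqrt\nu+\eps+a/\eps\big)\longrightarrow0 .
\]
Thus every limit point solves \eqref{Da}. The solution is unique because $\cR$ is positive definite.
\end{proof}

\begin{rem}[The term $\eps^{6-2\alpha}$ is attained]\label{rem:sharp}
Assume \eqref{bad}. Then $\kappa^2$, $\eps^2$, $\Rey$ and $a^2/\eps^2$ are all $o(\nu^2)$. Take a time-independent solenoidal field $0\ne u\in C_c^\infty(\R^3)$, and let $f_\eps=f=\cR u$ and $u_0^\eps=u-Wu$. Then $u$ solves \eqref{Da} and $\mathcal D_\eps\lesssim a^2/\eps^2$.

By the Lax--Milgram lemma in $H^3_\sigma(\R^3)$, there is $u_1$ in this space with $\cR u_1+\nabla p_1=\Delta u$. It is nonzero, since $(\cR u_1,u)=-\|\nabla u\|^2$. Apply \eqref{Darcyest} to $\tilde u=u+\nu u_1$ with pressure $\nu p_1$, for which $F=\nu^2\Delta u_1-\kappa\tilde u\cdot\nabla\tilde u$. We get $\|u_\eps-\tilde u\|_{\Omega_\eps^T}=o(\nu)$, and therefore
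\[
\|u_\eps-u\|_{\Omega_\eps^T}^2=\big(T\|u_1\|^2+o(1)\big)\,\eps^{6-2\alpha}.
\]
Under \eqref{bad}, every term on the right-hand side of \cite[Theorem 1.3]{H} is $o(\eps^{6-2\alpha})$ for these data.
\end{rem}

\end{document}
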